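\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\OO}{\mathcal O}
\newcommand{\pGf}{\partial_f G}

\begin{document}

\title{Disjoint boundaries of convergence groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We develop a method of approximation by conjugation for convergence
groups. Let a finitely generated group $G$ have a non-elementary
convergence action, and let $Y$ be any minimal compact metrizable
$G$-space. We construct a convergence action of $G$ on a space $N$,
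with the same peripheral structure, such that $Y\times N$ is minimal.
It follows that no finitely generated non-elementary convergence group
has a universal convergence action, and that every non-trivial Floyd
boundary is disjoint from some limit set of the same group. For closed
surface groups, $N$ can be a sphere of any dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares the different convergence actions of a fixed group
$G$. By a \textit{convergence boundary} of $G$ we mean a compact
metrizable space, with at least three points, on which $G$ acts
minimally as a convergence group. Its \textit{peripheral structure} is
the set of maximal parabolic subgroups. Gromov, Bowditch and Floyd
boundaries are examples as soon as they are infinite, and so are the
limit sets of non-elementary Kleinian groups.

Geometrically finite boundaries are governed by their peripheral
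structures. By Bowditch \cite{Bow1}, the peripheral structure determines
the boundary. For finitely generated groups, Gerasimov \cite{Ge2} showed
that each such boundary is a quotient of a Floyd boundary, and Yang
\cite[Section 4]{Yang} deduced that enlarging the peripheral subgroups
amounts to taking a further quotient. Any two geometrically finite
boundaries of such a group are quotients of a third one \cite{GePo}.

One would like to know how much of this order survives without geometric
finiteness. In particular, one can ask which groups have a
\textit{universal} convergence action in the sense of Gerasimov
\cite[Subsection 2.4]{Ge1}, one that maps equivariantly to all the
others. Baker and Riley \cite{BR} found a free subgroup of a hyperbolic
group with no Cannon--Thurston map. Building on their example, Matsuda
and Oguni \cite{MO} showed that non-elementary relatively hyperbolic
groups have no universal action, and Dular \cite{Dular} obtained surface
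groups in real hyperbolic spaces of high dimension with no
Cannon--Thurston map.

We show that two convergence boundaries can be entirely unrelated, and
that this happens for every finitely generated group that has one.
Following Furstenberg \cite{Fur}, two minimal compact $G$-spaces $Y$ and
$N$ are \textit{disjoint} if the diagonal action on $Y\times N$ is
minimal. In other words, the only non-empty closed invariant relation
between $Y$ and $N$ is the full one.

\begin{thm}\label{mainthm}
Let $G$ be a finitely generated group with a convergence boundary $M$,
and let $Y$ be a minimal compact metrizable $G$-space. Then $G$ has a
convergence boundary $N$ such that

(1) $M$ and $N$ have the same loxodromic elements, and hence the same
peripheral structure, and

(2) $N$ is disjoint from $Y$.
\end{thm}

\begin{rem}
The group $G$ is not assumed to be relatively hyperbolic, and the action
on $Y$ need not be a convergence action. Large families of disjoint
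minimal actions of arbitrary infinite groups were constructed by
Glasner, Tsankov, Weiss and Zucker \cite{GTWZ}. The point of Theorem
\ref{mainthm} is that disjointness is achieved within convergence
actions with a prescribed peripheral structure.
\end{rem}

Taking $Y=M$ settles the problem of universal actions for all finitely
generated groups.

\begin{cor}\label{nouniversal}
Let $M$ be a convergence boundary of a finitely generated group $G$.
There is a convergence boundary $N$ with the same peripheral structure
such that $M$ and $N$ have no non-trivial common quotient, and no
convergence action on a compact Hausdorff space maps equivariantly to
both. In particular, $G$ has no universal convergence action.
\end{cor}

The next corollary says that the Floyd map theorem of \cite{Ge2} fails
for general convergence actions as badly as it possibly can.

\begin{cor}\label{nofloyd}
Suppose that the Floyd boundary $\pGf$ of a finitely generated group is
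non-trivial. Then $G$ has a convergence boundary $N$, with the same
peripheral structure, such that for all $y\in\pGf$ and $\xi\in N$ some
sequence in $G$ converges both to $y$ and to $\xi$.
\end{cor}

Since $Y$ is arbitrary, the theorem can also be iterated.

\begin{cor}\label{many}
Let $M$ be a convergence boundary of a finitely generated group. There
are uncountably many convergence boundaries $N_i$, all with the
peripheral structure of $M$, such that the diagonal action on
$M\times\prod_i N_i$ is minimal.
\end{cor}

Our second result realizes the same phenomenon in the original setting
of Gehring and Martin \cite{GM}, that of groups acting on spheres.

\begin{thm}\label{mainthm2}
Let $G\subset \mathrm{PSL}_2(\mathbb C)$ be a torsion-free
non-elementary Kleinian group having a non-conical limit point with
trivial stabilizer. Let $Y$ be a minimal compact metrizable $G$-space,
and let $n\ge3$. Then $G$ has a minimal convergence action on $S^n$
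which has the same loxodromic elements and is disjoint from $Y$.

In particular, the fundamental group of a closed orientable hyperbolic
surface acts minimally on $S^n$, as a convergence group without
parabolic elements, so that $S^n$ is disjoint from the circle at
infinity.
\end{thm}

\begin{rem}
Convergence groups on $S^3$ that are not conjugate to M\"obius groups go
back to Freedman and Skora \cite{FS}, whose examples have Cantor limit
sets. Our proof uses $n\ge 3$ in an essential way. It does not decide
the conjecture of Martin and Skora \cite{MS} that convergence groups on
$S^2$ are covered by Kleinian groups. Nor do our results decide the
question of Olshanskii, Osin and Sapir, discussed in \cite{Yang}, whether
a non-trivial Floyd boundary implies relative hyperbolicity.
\end{rem}

The proofs do not use the example of Baker and Riley. They follow the
scheme of approximation by conjugation of Anosov and Katok \cite{AK}. We
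fix one convergence action and change its coordinates infinitely many
times. Each change carries a small neighborhood of a non-conical limit
point to a distant place, and almost commutes with a large finite subset
of $G$. The difficulty is that the convergence property concerns all the
remaining elements at once, and is easily lost in a limit. We divide
each change into many small ones, made at widely separated scales. Any
given element of $G$ is then sensitive to only one of them, so the
errors do not add up. This is Lemma \ref{layers}.

The paper is organized as follows. Section 2 recalls facts on
convergence groups and puts the convergence property in a form that is
stable under perturbation. In Section 3 we produce a non-conical point
with trivial stabilizer, without changing the loxodromic elements.
Section 4 constructs the changes of coordinates. In Section 5 we pass to
the limit and prove the results stated above.

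\section{Preliminaries}

\subsection{Convergence groups}
A \textit{compactum} is a compact metrizable space, and $d$ denotes a
compatible metric. Groups are countable. ``Almost all'' means all but
finitely many, and $g\to\infty$ means that $g$ leaves every finite set.
A family of sets is \textit{null} if, for every $\epsilon>0$, almost all
of its members have diameter less than $\epsilon$.

Let $G$ act on a compactum $X$ with at least three points. A sequence of
distinct elements $g_n$ is \textit{collapsing}, with attracting point
$\alpha$ and repelling point $\beta$, if $g_nx_n\to\alpha$ whenever
$x_n\to x\neq\beta$. Then $g_n^{-1}$ is collapsing with the two points
exchanged. The action is a \textit{convergence action} if every sequence
of distinct elements has a collapsing subsequence. Equivalently, $G$
acts properly on the space of distinct triples. The latter is taken as
the definition for compact Hausdorff spaces in general.

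We use the following standard facts; see \cite{Tukia} and \cite{Bow2}.
\begin{enumerate}
\item[(F1)] An element $g$ of infinite order is \textit{loxodromic} or
\textit{parabolic}. The sequence $g^n$ is collapsing, its attracting and
repelling points $g^+,g^-$ form the fixed set $\Fix g$, and they are
distinct exactly when $g$ is loxodromic. An infinite subgroup is
parabolic if and only if it contains no loxodromic element.
\item[(F2)] Two loxodromic elements with a common fixed point have the
same fixed set. If $g$ is loxodromic, the stabilizer $E(g)$ of $\Fix g$
acts properly on $X\setminus\Fix g$, and the distinct translates of
$\Fix g$ form a null family.
\item[(F3)] If the limit set $\Lambda$ has at least three points, it is
perfect and is the unique minimal subset of $X$. The pairs $(g^+,g^-)$
with $g$ loxodromic are then dense in $\Lambda\times\Lambda$.
\item[(F4)] If $M$ is a convergence boundary, then $G\cup M$ is a
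metrizable compactification of the discrete set $G$, on which $G$ acts
as a convergence group with limit set $M$ (see \cite{Ge2} and
\cite[Lemma 2.1]{MOY}). A collapsing sequence converges in $G\cup M$ to
its attracting point. In particular $d(g,gs)\to0$ as $g\to\infty$, for
each $s\in G$.
\end{enumerate}

We also need the following theorem of I. Kapovich, for free groups only.
A subgroup $P\subset H$ is \textit{malnormal} if $P\cap hPh^{-1}=\{1\}$
for all $h\in H\setminus P$.

\begin{thm}\cite[Theorem C]{Kap}\label{kapovich}
Every non-cyclic subgroup of a torsion-free hyperbolic group $H$
contains a free group of rank two that is malnormal and quasiconvex in
$H$.
\end{thm}

\subsection{Polar elements}
Actions will be compared inside the Hilbert space $\ell^2$. Let $G$ act
on a compactum $X$, let $a:X\to\ell^2$ be continuous, and let
$T\subset G$ be finite. We put
\[
\OO_T(a)=\{(a(tx))_{t\in T}: x\in X\}\subset(\ell^2)^T .
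\]
Products carry the maximum norm, and $d_H$ is the Hausdorff distance.
Open balls in $\ell^2$ are denoted by $B(u,r)$.

\begin{defn}
An element $g$ is \textit{$\epsilon$-polar} for $a$ if there are
$u,w\in\ell^2$ such that every $x\in X$ satisfies
\begin{equation}\label{polar}
\|a(x)-u\|\le\epsilon \quad\text{or}\quad \|a(gx)-w\|\le\epsilon .
\end{equation}
It is \textit{$\delta$-separated} for $a$, where $\delta>0$, if there
are non-empty compact sets $A^-,A^+\subset a(X)$ at distance at least
$\delta$ such that every $x\in X$ satisfies $a(x)\in A^-$ or
$a(gx)\in A^+$.
\end{defn}

\begin{rem}\label{stable}
Both properties depend only on $\OO_{\{1,g\}}(a)$. Suppose that $b$ is a
continuous map to $\ell^2$, possibly from another compact $G$-space, and
that $d_H(\OO_{\{1,g\}}(a),\OO_{\{1,g\}}(b))\le\eta$. If $g$ is
$\epsilon$-polar for $a$, it is $(\epsilon+\eta)$-polar for $b$. If $g$
is $\delta$-separated for $a$ and $\delta>2\eta$, it is
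$(\delta-2\eta)$-separated for $b$.
\end{rem}

\begin{lem}\label{criterion}
Let $G$ act on a compactum $X$ with at least three points, and let
$a:X\to\ell^2$ be an embedding.

(1) The action is a convergence action if and only if, for every
$\epsilon>0$, almost all elements are $\epsilon$-polar for $a$.

(2) In that case, an element of infinite order is loxodromic if and only
if one of its positive powers is $\delta$-separated for $a$, for some
$\delta>0$.
\end{lem}

\begin{proof}
Identify $X$ with $a(X)$.

(1) The terms of a collapsing sequence are eventually $\epsilon$-polar,
with $u=\beta$ and $w=\alpha$. This gives one implication. Conversely,
given distinct elements $g_n$, we find $\epsilon_n\to0$ such that $g_n$
is $\epsilon_n$-polar with centers $u_n,w_n$. We may assume that the
centers are within $\epsilon_n$ of $X$, since otherwise they can be
replaced by any point of $X$. Along a subsequence $u_n\to\beta$ and
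$w_n\to\alpha$, and this subsequence is collapsing.

(2) If $g$ is loxodromic, take disjoint closed neighborhoods $A^\pm$ of
$g^\pm$ and a high power of $g$. Conversely, if $g^k$ is
$\delta$-separated, then $g^kA^+\subset A^+$ and
$g^{-k}A^-\subset A^-$. If $g$ were parabolic, its fixed point would lie
in both sets.
\end{proof}

\begin{defn}\label{close}
Let $S\subset G$ be finite and $\eta>0$. A map $b:X\to\ell^2$ is
\textit{$(S,\eta)$-close} to $a$ if there is a finite set
$T\supset S\cup\{1\}$ such that $d_H(\OO_T(a),\OO_T(b))\le\eta$ and
every $g\notin T$ is $\eta$-polar for $b$.
\end{defn}

In this situation \textit{every} element that is $\epsilon$-polar for
$a$ is $(\epsilon+\eta)$-polar for $b$, by Remark \ref{stable}. Note
that $b$ is not required to be uniformly close to $a$.

\section{Construction of wandering points}

\begin{defn}
Let $G$ act on a compactum $X$ as a convergence group. A non-empty
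compact set $Z\subset X$ is \textit{wandering} if

(W1) for every collapsing sequence $g_n$, the sets $g_nZ$ converge to
its attracting point, and

(W2) $gZ\cap Z=\emptyset$ for almost all $g\in G$.
\end{defn}

For a single point, (W1) says that the point is not conical. A finite
union of translates of a wandering set is wandering. The goal of this
section is the following.

\begin{prop}\label{space}
Let a finitely generated group $G$ act faithfully on a convergence
boundary $M$. Then there are a convergence action of $G$ on a compactum
$X$ with infinite limit set, and a limit point $p$, such that

(1) $X$ and $M$ have the same loxodromic elements,

(2) $p$ has trivial stabilizer and $\{p\}$ is wandering, and

(3) for a dense set of $v\in X$, there is a continuum $C$ containing $p$
and $v$ with $\diam gC\to0$ as $g\to\infty$.
\end{prop}

In the rest of the section, $G$ and $M$ are as in the proposition.

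\subsection{Malnormal free subgroups}
Fix a finite set $\Sigma\subset G$. A \textit{$\delta$-line} is a
sequence $(k_m)_{m\in\mathbb Z}$ in $G$, with steps
$k_m^{-1}k_{m+1}\in\Sigma$, which converges to points $x^\pm\in M$ as
$m\to\pm\infty$ and satisfies
\[
d(k_m^{-1}x^-,k_m^{-1}x^+)\ge\delta\quad\text{for all }m .
\]
We call $x^\pm$ its \textit{ends}. A translate of a $\delta$-line is a
$\delta$-line.

\begin{lem}\label{lines}
Given $\Sigma$ and $\delta,\epsilon>0$, there is a finite set
$\Phi\subset G$ which meets every $\delta$-line whose ends are at
distance at least $\epsilon$.
\end{lem}

\begin{proof}
By (F4), there is a finite set $\Phi$ such that each $k\notin\Phi$ has
two properties. First, $d(k,ks)<\epsilon/4$ for all $s\in\Sigma$.
Second, $k^{-1}$ maps $\{x: d(x,k)\ge\epsilon/4\}$ to a set of diameter
less than $\delta$. Suppose that a line as in the statement misses
$\Phi$. By the first property, $d(k_m,x^-)\in[\epsilon/4,\epsilon/2]$
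for some $m$. Then $d(k_m,x^+)\ge\epsilon/2$, and the second property
gives $d(k_m^{-1}x^-,k_m^{-1}x^+)<\delta$, a contradiction.
\end{proof}

\begin{lem}\label{pair}
There are loxodromic elements $f_1,f_2$ with disjoint fixed sets such
that only the identity preserves the unordered pair
$\{\Fix f_1,\Fix f_2\}$.
\end{lem}

\begin{proof}
We first check that the fixed set of an element $k\ne1$ is nowhere
dense. Suppose that $k$ fixes a non-empty open set pointwise, and choose
a loxodromic element $f$ with $f^-$ in that set. Every compact subset of
$M\setminus\{f^+\}$ is fixed pointwise by $f^nkf^{-n}$ for large $n$.
Stabilizers of triples are finite, so one of these conjugates occurs for
infinitely many $n$. It acts trivially, whence $k=1$.

Let $f_1$ be loxodromic. By the Baire theorem and (F2), there is a
non-empty open set $O\subset M\setminus\Fix f_1$ with
$kO\cap O=\emptyset$ for all $k\in E(f_1)\setminus\{1\}$. By (F2) and
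(F3), there is a loxodromic element $f_2$ such that $\Fix f_2$ lies in
$O$ and is not a translate of $\Fix f_1$. No element exchanges the two
fixed sets, and only the identity preserves both.
\end{proof}

Put $H_q=\langle f_1^q,f_2^q\rangle$. For large $q$, the usual ping-pong
argument in $G\cup M$ shows that $H_q$ is free of rank two, and that its
inclusion extends to an equivariant embedding
$H_q\cup\partial H_q\to G\cup M$. Moreover, the points of
$\partial H_q$ whose reduced word begins with $f_i^{\pm q}$ tend
uniformly to $f_i^\pm$ as $q\to\infty$.

\begin{lem}\label{schottky}
For large $q$ and every $g\in G\setminus H_q$, each element of
$H_q\cap gH_qg^{-1}$ is conjugate in $H_q$ to a power of $f_1^q$ or of
$f_2^q$.
\end{lem}

\begin{proof}
Take a bi-infinite geodesic in the Cayley tree of $H_q$ and spell each
edge as $q$ steps from $\Sigma=\{f_1^{\pm1},f_2^{\pm1}\}$. We call any
$G$-translate of the resulting sequence a \textit{$q$-path}. A
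\textit{corner} is a term at which a step $f_1^{\pm1}$ meets a step
$f_2^{\pm1}$. Distinct corners are at least $q$ steps apart, and the
corners of an untranslated path lie in $H_q$.

\begin{claim1}
Consider a sequence of $q$-paths through $1$, with $q\to\infty$. Along a
subsequence, their pairs of ends converge either to some $\Fix f_i$, or
to $s\{x_1,x_2\}$, where $x_i\in\Fix f_i$ and $s$ is a corner of every
path in the subsequence.
\end{claim1}

Indeed, suppose that there is a corner within a bounded number of steps
from $1$. We may assume that it is a fixed element $s$. After
translating by $s^{-1}$, the two ends are points of $\partial H_q$ whose
words begin with $f_1^{\pm q}$ and $f_2^{\pm q}$. This gives the second
alternative. Otherwise we may assume that, for a fixed $i$, the paths
follow $\langle f_i\rangle$ for longer and longer in both directions.
Each end is then $f_i^\pm$, or has the form $f_i^{\pm j}z$ with
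$j\to\infty$ and $z$ tending to $\Fix f_{3-i}$. This gives the first
alternative.

In both cases the limit consists of two distinct points. So there is
$\delta>0$ such that, for all large $q$, every $q$-path is a
$\delta$-line.

Suppose that the lemma fails for infinitely many $q$, with witnesses
$g\notin H_q$ and $c\in H_q\cap gH_qg^{-1}$. The axis of $c$ in the tree
of $H_q$ has a corner. Multiplying $g$ on the left by an element of
$H_q$ and conjugating $c$ accordingly, we place this corner at $1$.
Along a subsequence, $\Fix c$ converges to $\{y_1,y_2\}$ with
$y_i\in\Fix f_i$.

Let $\ell$ be the $g$-translate of the axis of $g^{-1}cg\in H_q$. It is
a $q$-path with ends $\Fix c$. By Lemma \ref{lines}, we may assume that
$\ell$ passes through a fixed element $e$. Apply Claim 1 to
$e^{-1}\ell$. If $\{y_1,y_2\}=e\Fix f_i$, then (F2) gives
$\Fix f_1=\Fix f_2$, which is false. Hence
$\{y_1,y_2\}=es\{x_1,x_2\}$. By (F2), the element $es$ preserves
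$\{\Fix f_1,\Fix f_2\}$, so $es=1$. But $es$ is a corner of $\ell$, and
therefore lies in $gH_q$. This contradicts $g\notin H_q$.
\end{proof}

Fix such a $q$ and put $P_0=H_q$. Using Theorem \ref{kapovich}, choose
inductively a free group $P_{n+1}\subset[P_n,P_n]$ of rank two that is
malnormal in $P_n$. Let $\Lambda_n=\partial P_n\subset M$.

\begin{lem}\label{null}
For each $n\ge1$, the sets $g\Lambda_n$, indexed by $gP_n\in G/P_n$, are
pairwise disjoint and form a null family.
\end{lem}

\begin{proof}
No non-trivial power of $f_i^q$ is conjugate in $P_0$ into $[P_0,P_0]$.
By Lemma \ref{schottky}, $P_1$ is therefore malnormal in $G$, and so is
$P_n$.

By compactness, the bi-infinite geodesics in a Cayley tree of $P_n$ are
$\delta$-lines for a common $\delta>0$. If
$\diam g\Lambda_n\ge\epsilon$, then Lemma \ref{lines} shows that $gP_n$
meets a finite set depending only on $n$ and $\epsilon$. So the family
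is null.

Let $x\in\Lambda_n\cap g\Lambda_n$, and choose
$y\in g\Lambda_n\setminus\{x\}$. Let $h_j\in P_n$ be the vertices of the
ray from $1$ to $x$ in the tree. Along a subsequence,
$h_j^{-1}\to\beta$ and $h_j^{-1}x\to x'\ne\beta$. Since $h_j\to x\ne y$,
we have $h_j^{-1}y\to\beta$. Thus the diameters of
$h_j^{-1}g\Lambda_n$ are bounded below, and
$h_i^{-1}gP_n=h_j^{-1}gP_n$ for some $i\ne j$. Malnormality gives
$g\in P_n$.
\end{proof}

\subsection{Proof of Proposition \ref{space}}
We first pass to a quotient of $M$. The idea of using a descending chain
of subgroups to get a quotient with no new parabolic elements is due to
Matsuda, Oguni and Yamagata \cite{MOY}, in the geometrically finite
case.

Write $x\sim_n y$ if $x=y$ or if $x,y$ lie in a common translate of
$\Lambda_n$. By Lemma \ref{null}, for $n\ge1$ these are closed invariant
equivalence relations, and they decrease with $n$. Let $\sim$ be their
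intersection, and let $M'=M/{\sim}$. This is a compactum on which $G$
acts minimally. It is infinite, since $\Lambda_1$ has infinitely many
disjoint translates. A collapsing sequence on $M$ is collapsing on $M'$,
with the images of the same two points. Hence $M'$ is a convergence
boundary.

\begin{claim2}
Some class of $\sim$ has more than one point, and every such class has
trivial stabilizer.
\end{claim2}

The group $P_0$ acts cocompactly on pairs of distinct points of
$\Lambda_0$. So there are pairs $x_n\sim_n y_n$ with $d(x_n,y_n)$
bounded below, and a limit of them is a pair of distinct equivalent
points.

A class with more than one point lies in a set $k_n\Lambda_n$ for each
$n\ge1$. By Lemma \ref{null}, we have $k_n\in k_1P_1$, and an element
$g$ preserving the class lies in $k_nP_nk_n^{-1}$. Thus $k_1^{-1}gk_1$
belongs to every term of the derived series of the free group $P_0$, and
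$g=1$. This proves the claim.

By Claim 2, the fixed points of a loxodromic element are not identified.
So $M$ and $M'$ have the same loxodromic elements. Let $p\in M'$ be a
class with more than one point. For any collapsing sequence on $M$, one
of the points of this class is not the repelling point. Hence $\{p\}$
satisfies (W1), and it satisfies (W2) by Claim 2.

It remains to arrange (3). Let $\Sigma$ be a finite generating set of
$G$ with $1\notin\Sigma$. For each $(g,s)\in G\times\Sigma$, we attach to
$M'$ an edge from $gp$ to $gsp$. These two points are distinct, and
their distance tends to $0$ as $g\to\infty$, by (W1). To be explicit,
embed $M'$ in $\ell^2$, enumerate the pairs of endpoints as
$(x_i,y_i)$, and realize the $i$-th edge in $\ell^2\oplus\ell^2$ as
\[
t\mapsto\bigl((1-t)x_i+ty_i,\; t(1-t)\mathbf e_i/i\bigr),\qquad 0\le t\le1,
\]
where $(\mathbf e_i)$ is the standard basis. The edges form a null
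family. So their union $X$ with $M'$ is compact, and $G$ acts on $X$ by
homeomorphisms, permuting the parametrized edges freely.

Let $g_n$ be collapsing on $M'$ with points $\alpha,\beta$. We check that
it is collapsing on $X$ with the same points. Let $z_n\to z\ne\beta$.
Passing to subsequences, it suffices to treat the case where $z_n$ lies
on an edge $e_n$, and these edges are all equal or all distinct. If they
are equal, both endpoints of $g_ne_n$ tend to $\alpha$ by (W1). If they
are distinct, both endpoints of $e_n$ tend to $z$, and the same
conclusion holds. As the endpoints of an edge are distinct, $g_ne_n$
leaves every finite set of edges. Hence $\diam g_ne_n\to0$ and
$g_nz_n\to\alpha$.

Thus $G$ acts on $X$ as a convergence group with limit set $M'$, and (1)
and (2) hold. The union of the edges is dense in $X$. Each of its points
is joined to $p$ by a finite connected union of edges, which gives (3).
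\qed

\section{Changes of coordinates}

\subsection{Changes at separated scales}
Let $G$ act on a compactum $X$ as a convergence group. Fix a wandering
set $Z\subset X$ and $\eta>0$.

We say that $g$ is \textit{good} for a continuous map $b:X\to\ell^2$ if
$gZ\cap Z=\emptyset$ and $g$ is $\eta$-polar for $b$, with centers $u,w$
in (\ref{polar}) such that
\[
b(g^{-1}Z)\subset B(u,\eta),\qquad b(gZ)\subset B(w,\eta).
\]
By (W1) and (W2), the terms of a collapsing sequence are eventually
good, with $u=b(\beta)$ and $w=b(\alpha)$. So almost all elements are
good for $b$.

Given two continuous maps $b$ and $b'$, only finitely many elements are
good for $b$ and not for $b'$. We can therefore fix an open neighborhood
$\Omega=\Omega(b,b')$ of $Z$ such that each of these elements $g$, with
its centers $u,w$ for $b$, satisfies
\begin{equation}\label{omega}
g\Omega\cap\Omega=\emptyset,\qquad b(g^{-1}\Omega)\subset B(u,\eta),
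\qquad b(g\Omega)\subset B(w,\eta).
\end{equation}

The important feature of the next lemma is that its conclusion does not
depend on $L$.

\begin{lem}\label{layers}
Let $b_0,\dots,b_L:X\to\ell^2$ be continuous maps such that

(1) $\|b_m-b_{m-1}\|_\infty\le\eta$ for $1\le m\le L$, and

(2) $b_L=b_{m-1}$ outside $\Omega(b_{m-2},b_{m-1})$ for $2\le m\le L$.\\
Then every element that is good for $b_0$ is $2\eta$-polar for $b_L$.
\end{lem}

\begin{proof}
Let $g$ be good for $b_0$, and let $m$ be the largest index such that
$g$ is good for $b_m$. Let $u,w$ be its centers for $b_m$. If
$m\ge L-1$, the conclusion follows from (1).

Otherwise put $\Omega=\Omega(b_m,b_{m+1})$. Then (\ref{omega}) holds for
$g$ and $b_m$. Outside $\Omega$ we have $b_L=b_{m+1}$, so there $b_L$ is
within $\eta$ of $b_m$. Let $x\in X$.

\textit{Case 1.} If $x\in\Omega$, then $gx\notin\Omega$ and
$b_m(gx)\in B(w,\eta)$. Hence $\|b_L(gx)-w\|\le2\eta$.

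\textit{Case 2.} If $gx\in\Omega$, then $x\notin\Omega$ and
$b_m(x)\in B(u,\eta)$. Hence $\|b_L(x)-u\|\le2\eta$.

\textit{Case 3.} If neither point lies in $\Omega$, one of these two
inequalities holds because $g$ is $\eta$-polar for $b_m$.
\end{proof}

\subsection{Moving a wandering point}

\begin{prop}\label{move}
Let $G$ act on a compactum $X$ as a convergence group. Let $p$ be a
non-isolated point with trivial stabilizer such that $\{p\}$ is
wandering. Let $C$ be a continuum containing $p$ and a point $v$, with
$\diam gC\to0$ as $g\to\infty$. Then, for every embedding
$a:X\to\ell^2$, finite set $S\subset G$ and $\eta>0$, there is an
embedding $b:X\to\ell^2$ which is $(S,4\eta)$-close to $a$ and satisfies
$\|b(p)-a(v)\|\le\eta$.
\end{prop}

\begin{proof}
\textit{Step 1: the finite sets.} Put
\[
F_0=\{1\}\cup\{h\in G:\diam a(hC)\ge\eta\},\qquad Z=F_0\,p .
\]
The set $F_0$ is finite, so $Z$ is wandering. Goodness will refer to $Z$
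and $\eta$. Let $T$ be a finite set containing $S\cup\{1\}$ and all
elements that are not good for $a$. Put $F=T^{-1}F_0$, so that
$F_0\subset F\subset TF$. Choose an open neighborhood $W$ of $p$ such
that
\begin{enumerate}
\item[(a)] the sets $kW$, $k\in TF$, are pairwise disjoint,
\item[(b)] $\diam a(k(C\cup W))<\eta$ for $k\in TF\setminus F_0$, and
\item[(c)] $\diam a(kW)<\eta$ for $k\in TF$.
\end{enumerate}
Since $C$ is connected, it contains points $p=c_0,c_1,\dots,c_L=v$ with
\[
\|a(hc_m)-a(hc_{m-1})\|\le\eta\qquad(h\in F_0,\ 1\le m\le L).
\]

\textit{Step 2: the maps $b_m$.} Set $b_0=a$ and $V_0=W$. We define open
neighborhoods $V_m\subset V_{m-1}$ of $p$, continuous functions
$\chi_m:X\to[0,1]$ and maps $b_m$ by induction. Take $V_1\ne V_0$. For
$m\ge2$, take $V_m$ so small that $\chi_{m-1}=1$ on $V_m$ and
\begin{equation}\label{small}
F_0V_m\subset\Omega(b_{m-2},b_{m-1}).
\end{equation}
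Let $\chi_m$ vanish outside $V_m$ and equal $1$ near $p$, and put
\[
b_m(x)=b_{m-1}(x)+\sum_{h\in F_0}\chi_m(h^{-1}x)
\bigl(a(hc_m)-a(hc_{m-1})\bigr).
\]
By (a), at most one summand is non-zero at any point. Also
$b_L=b_{m-1}$ outside $F_0V_m$. So Lemma \ref{layers} applies, and every
$g\notin T$ is $2\eta$-polar for $b_L$. Moreover $b_L(p)=a(v)$.

Put $V_{L+1}=\emptyset$, and define $\psi:W\to C$ by $\psi=c_m$ on
$V_m\setminus V_{m+1}$. For $y$ in this set, $m\ge1$ and $h\in F_0$, we
have
\[
b_L(hy)=a(hy)-a(hp)+a(hc_{m-1})+\chi_m(y)\bigl(a(hc_m)-a(hc_{m-1})\bigr).
\]
For $m=0$ we have $b_L(hy)=a(hy)$. Using (c), we obtain
\begin{equation}\label{psi}
\|b_L(hy)-a(h\psi(y))\|\le2\eta\quad(h\in F_0,\ y\in W),
\qquad b_L=a\ \text{ outside }F_0W .
\end{equation}

\textit{Step 3: the elements of $T$.} Define $\theta:X\to X$ by
$\theta(hy)=h\psi(y)$ for $h\in F$ and $y\in W$, and by $\theta(x)=x$
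for $x\notin FW$. We claim that
\begin{equation}\label{commute}
\|b_L(tx)-a(t\theta(x))\|\le2\eta\qquad(t\in T,\ x\in X).
\end{equation}
If $x\notin FW$, then $tx\notin F_0W$, and the two terms are equal. Let
$x=hy$ with $h\in F$ and $y\in W$. If $th\in F_0$, then (\ref{commute})
is (\ref{psi}). If $th\notin F_0$, then $b_L(tx)=a(thy)$ by (a), and
(\ref{commute}) follows from (b).

The image of $\theta$ contains $X\setminus FW$. It also contains $Fp$,
because $V_1\ne V_0$. By (c), the tuples $(a(t\theta(x)))_{t\in T}$ are
therefore $\eta$-dense in $\OO_T(a)$. Together with (\ref{commute}),
this gives $d_H(\OO_T(a),\OO_T(b_L))\le3\eta$.

\textit{Step 4: injectivity.} Choose an orthogonal projection $\Pi$ of
finite rank with $\|\Pi b_L-b_L\|_\infty\le\eta/2$, and an embedding
$j:X\to\ker\Pi$ with $\|j\|_\infty\le\eta/2$. Then $b=\Pi b_L+j$ is an
embedding within $\eta$ of $b_L$, and it has the required properties.
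\end{proof}

\subsection{The case of spheres}
Let $G$ be as in Theorem \ref{mainthm2}. It acts on
$S^n=(\mathbb C\times\mathbb R^{n-2})\cup\{\infty\}$ by the Poincar\'e
extension, and this is a convergence action. The complement of $S^2$ is
a union of invariant half-spaces $\mathbb C\times\mathbb R_{>0}\,e$,
with $e$ a unit vector, each of which is a copy of $\mathbb H^3$. We
also regard $S^n$ as the unit sphere of
$\mathbb R^{n+1}\subset\ell^2$.

\begin{lem}\label{arcs}
Let $p$ be a non-conical limit point with trivial stabilizer. For a
dense set of $v\in S^n$, there is a circular arc $C$, with $p$ as an
endpoint and $v$ as an interior point, such that $gC\cap C=\emptyset$
for all $g\ne1$ and $\diam gC\to0$ as $g\to\infty$.
\end{lem}

\begin{proof}
Normalize $p=\infty$, and work in one of the copies of $\mathbb H^3$.
Let $g\ne1$, so that $g(\infty)\ne\infty$. Apart from finitely many
$z\in\mathbb C$, the vertical geodesic over $z$ can meet its
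$g$-translate only if
\[
\frac{g(z)-g(\infty)}{z-g(\infty)}
=\frac{\kappa}{(z-g^{-1}(\infty))(z-g(\infty))}
\]
is real, where $\kappa\ne0$ depends only on $g$. This function of $z$ is
not constant. By the Baire theorem, for a dense set of $z$ the geodesic
is disjoint from all its translates. For $v$ on such a geodesic, let $C$
be the closure of a subray ending at $p$ and containing $v$ in its
interior. Since $p$ is not conical, every bounded subset of
$\mathbb H^3$ meets only finitely many translates of the ray. So their
spherical diameters tend to $0$.
\end{proof}

\begin{prop}\label{movesphere}
Let $p,v,C$ be as in Lemma \ref{arcs}. For every homeomorphism
$a:S^n\to S^n$, finite set $S\subset G$ and $\eta>0$, there is a
homeomorphism $b:S^n\to S^n$ which is $(S,2\eta)$-close to $a$ and
satisfies $b(p)=a(v)$.
\end{prop}

\begin{proof}
The arc $C$ is wandering. Indeed, it contains a point other than the
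repelling point of any given collapsing sequence, and its translates
shrink. Define $F_0$ as in the proof of Proposition \ref{move}, but now
put $Z=F_0C$. Define $T$ and $F$ as before. Let $W$ be an open
neighborhood of $C$ satisfying (a) and (b).

Subdivide $C$ by consecutive points $p=c_0,\dots,c_L=v,c_{L+1}$, where
$c_{L+1}$ is the other endpoint. We do this so finely that the subarcs
satisfy $\diam a(h[c_{m-1},c_{m+1}])<\eta$ for $h\in F_0$ and
$1\le m\le L$.

We construct homeomorphisms $\psi_m$ of $S^n$, compactly supported in
$W$, with
\[
\psi_m(p)=c_m,\qquad \psi_m(C)=[c_m,c_{L+1}] .
\]
Each of them defines a homeomorphism $b_m$ of $S^n$, given by
$b_m(hy)=a(h\psi_m(y))$ for $h\in F_0$ and $y\in W$, and by $b_m=a$
elsewhere.

Start with $\psi_0=\mathrm{id}$ and $V_0=W$. Given $\psi_{m-1}$, choose
an open neighborhood $V_m\subset V_{m-1}$ of $C$, satisfying
(\ref{small}) if $m\ge2$. The open set $\psi_{m-1}(V_m)\subset W$
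contains $[c_{m-1},c_{m+1}]$. Choose inside it a neighborhood $O_m$ of
this subarc with $\diam a(hO_m)<\eta$ for $h\in F_0$. Sliding along the
circle that contains $C$ gives a homeomorphism $\tau_m$, compactly
supported in $O_m$, that maps $[c_{m-1},c_{L+1}]$ onto $[c_m,c_{L+1}]$
and $c_{m-1}$ to $c_m$. Put $\psi_m=\tau_m\psi_{m-1}$.

Then $\|b_m-b_{m-1}\|_\infty\le\eta$, and $b_m=b_{m-1}$ outside
$F_0V_m$. By Lemma \ref{layers}, every $g\notin T$ is $2\eta$-polar for
$b=b_L$. Clearly $b(p)=a(v)$. Finally, (\ref{psi}) holds with
$\psi=\psi_L$, so the proof of (\ref{commute}) applies unchanged. The
map $\theta$ is now a homeomorphism, whence
$d_H(\OO_T(a),\OO_T(b))\le2\eta$.
\end{proof}

\section{Limit actions and disjointness}

\subsection{Passing to the limit}
Let $G$ act on a compactum $X$ as a convergence group with infinite
limit set $\Lambda$, and let $p\in\Lambda$.

\begin{defn}
A non-empty family $\mathcal E$ of embeddings $X\to\ell^2$ is
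\textit{flexible at $p$} if the following holds. For every
$a\in\mathcal E$, $k\in G$, finite set $S\subset G$, $\eta>0$, and open
set $V\subset\ell^2$ meeting $a(X)$, there is $b\in\mathcal E$ which is
$(S,\eta)$-close to $a$ and satisfies $b(kp)\in V$.
\end{defn}

\begin{lem}\label{unique}
If $Y$ is a minimal compact $G$-space, then $Y\times X$ has a unique
minimal subset $R$. It contains a point of the form $(y_0,p)$.
\end{lem}

\begin{proof}
Every minimal subset projects onto $Y$, and by (F3) onto $\Lambda$. Given
two minimal subsets, choose points $(y,x_1)$ and $(y,x_2)$ in them, and
a loxodromic element $f$ with $f^-\notin\{x_1,x_2\}$. If $y'$ is an
accumulation point of $f^ny$, then $(y',f^+)$ lies in both subsets. So
they coincide.
\end{proof}

\begin{prop}\label{limit}
Let $\mathcal E$ be flexible at $p$, and let $Y$ be a minimal compact
metrizable $G$-space. Then $G$ has a convergence boundary
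$N\subset\ell^2$ which is disjoint from $Y$, has the same loxodromic
elements as $X$, and is a Hausdorff limit of sets $a_n(X)$ with
$a_n\in\mathcal E$.
\end{prop}

\begin{proof}
Fix countable bases of non-empty open sets for $Y$ and $\ell^2$. List
the pairs of basic sets as $(U_n,V_n)$, $n\ge1$, so that each pair
occurs infinitely often. Enumerate $G$ as $g_1=1,g_2,\dots$.

\textit{Step 1: the induction.} Start with any $a_1\in\mathcal E$, and
put $S_0=E_0=\emptyset$ and $\eta_0=1$. Suppose that $a_n$, $S_{n-1}$,
$E_{n-1}$ and $\eta_{n-1}$ are given. Choose a finite set
$S_n\supset S_{n-1}\cup E_{n-1}\cup\{g_n\}$ and
$0<\eta_n\le\eta_{n-1}/2$ such that
\begin{enumerate}
\item[(i)] if $\|a_n(x)-a_n(x')\|\le4\eta_n$, then
$\|a_n(gx)-a_n(gx')\|\le1/n$ for all $g\in S_n$,
\item[(ii)] if $g_n$ is loxodromic on $X$, then $S_n$ contains a
positive power of $g_n$ which is $5\eta_n$-separated for $a_n$, and
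\item[(iii)] $a_n(X)$ contains three points at mutual distances greater
than $4\eta_n$.
\end{enumerate}
This is possible because $a_n$ is an embedding, and by Lemma
\ref{criterion}(2).

If $V_n$ misses $a_n(X)$, put $a_{n+1}=a_n$ and $E_n=\emptyset$.
Otherwise, with $y_0$ as in Lemma \ref{unique}, choose $k\in G$ with
$ky_0\in U_n$. Then choose $a_{n+1}\in\mathcal E$ which is
$(S_n,\eta_n)$-close to $a_n$ and satisfies $a_{n+1}(kp)\in V_n$. The
open set $U_n\times a_{n+1}^{-1}(V_n)$ contains $k(y_0,p)\in R$. Every
orbit closure in $Y\times X$ contains $R$, so every orbit meets this
open set. By compactness, there is a finite set $E_n\subset G$ such that
\begin{equation}\label{visit}
\text{for all }(y,x)\in Y\times X\text{ there is }e\in E_n\text{ with }
ey\in U_n\text{ and }a_{n+1}(ex)\in V_n .
\end{equation}

\textit{Step 2: the limit action.} For every finite $S\subset G$, the
compact sets $\OO_S(a_n)$ form a Cauchy sequence for $d_H$. Their limit
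$\OO_S$ is compact, and
\begin{equation}\label{tail}
d_H(\OO_S,\OO_S(a_n))\le2\eta_n\qquad\text{whenever }S\subset S_n .
\end{equation}
These limits are compatible with coordinate projections. Put
$N=\OO_{\{1\}}$. It has at least three points by (iii).

Let $g\ne1$, and suppose that $(\xi,\zeta)$ and $(\xi,\zeta')$ lie in
$\OO_{\{1,g\}}$. By (\ref{tail}) and (i), we have
$\|\zeta-\zeta'\|\le4\eta_n+1/n$ for all large $n$. So $\OO_{\{1,g\}}$
is the graph of a map $\xi\mapsto g\xi$ from $N$ to $N$. The map is
continuous, since its graph is compact.

The projection of $\OO_{\{1,h,gh\}}(a_n)$ to the coordinates $(h,gh)$ is
$\OO_{\{1,g\}}(a_n)$. The same holds in the limit, which shows that
$g(h\xi)=(gh)\xi$. Thus $G$ acts on $N$, and $\OO_S=\OO_S(\iota)$ for
the inclusion $\iota:N\to\ell^2$.

\textit{Step 3: the convergence property.} Fix $n$. Almost all elements
are $\eta_n$-polar for $a_n$. By the observation after Definition
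\ref{close}, each of them is $3\eta_n$-polar for every $a_m$ with
$m\ge n$. By (\ref{tail}) for large $m$ and Remark \ref{stable}, each of
them is $4\eta_n$-polar for $\iota$. Since $\eta_n\to0$, Lemma
\ref{criterion}(1) shows that $G$ acts on $N$ as a convergence group.

\textit{Step 4: loxodromic elements.} If $g_n$ is loxodromic on $X$,
then by (ii), (\ref{tail}) and Remark \ref{stable}, a positive power of
it is $\eta_n$-separated for $\iota$. So it is loxodromic on $N$.
Conversely, if $g$ is loxodromic on $N$, then a positive power of $g$ is
$\delta$-separated for $\iota$. It is $(\delta/2)$-separated for $a_n$
when $n$ is large, so $g$ is loxodromic on $X$.

\textit{Step 5: disjointness.} Let $(y,\xi)\in Y\times N$. Let $U$ be a
basic open subset of $Y$, and let $\zeta\in N$ and $\epsilon>0$. Choose
a basic set $V\ni\zeta$ of diameter less than $\epsilon$. Take $n$ with
$(U_n,V_n)=(U,V)$, so large that $V$ meets $a_n(X)$ and
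$2\eta_{n+1}<\epsilon$. By (\ref{tail}), there is $x\in X$ with
\[
\|e\xi-a_{n+1}(ex)\|\le2\eta_{n+1}\qquad\text{for all }e\in S_{n+1}.
\]
Since $E_n\subset S_{n+1}$, (\ref{visit}) gives an element $e$ with
$ey\in U$ and $\|e\xi-\zeta\|<2\epsilon$. Hence every orbit in
$Y\times N$ is dense. In particular, $N$ is minimal.
\end{proof}

\subsection{Proofs of Theorems \ref{mainthm} and \ref{mainthm2}}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The kernel $K$ of the action on $M$ is finite. Apply Proposition
\ref{space} to $G/K$ to obtain $X$ and $p$. Its conclusions (2) and (3)
also hold for every translate of $p$. By Proposition \ref{move}, the
family of all embeddings $X\to\ell^2$ is flexible at $p$ for $G/K$.
Since $K$ is finite, $G$ acts on $X$ as a convergence group, and the
family is flexible for $G$ as well. Proposition \ref{limit} now gives
$N$. The loxodromic elements of $M$, $X$ and $N$ coincide, and by (F1)
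they determine the peripheral structure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
Let $p$ be the given limit point, and take $X=S^n$. By Lemma \ref{arcs}
and Proposition \ref{movesphere}, applied to the translates of $p$, the
family of homeomorphisms $S^n\to S^n\subset\ell^2$ is flexible at $p$.
Proposition \ref{limit} gives the required action, and $N=S^n$ because
every member of the family has image $S^n$.

By Thurston's hyperbolization theorem \cite{Otal}, the fundamental group
of a closed orientable hyperbolic surface is the fiber subgroup of a
closed fibered hyperbolic $3$-manifold group. This Kleinian group is
geometrically infinite and has no parabolic elements. So it has a
non-conical limit point \cite{BM}. Fixed points of loxodromic elements
are conical, hence this point has trivial stabilizer. It remains to take
for $Y$ the circle at infinity.
\end{proof}

\subsection{Some applications}

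\begin{proof}[Proof of Corollary \ref{nouniversal}]
Apply Theorem \ref{mainthm} with $Y=M$. Given a common quotient of $M$
and $N$, the pairs with the same image form a non-empty closed invariant
subset of $M\times N$. This subset is everything, so the quotient is a
point.

Suppose that a convergence action on a compact Hausdorff space $Q$ maps
equivariantly to $M$ and to $N$. By minimality, $Q$ maps onto
$M\times N$. A loxodromic element $f$ has four fixed points in
$M\times N$. The product of the fibers over three of them is a non-empty
compact $\langle f\rangle$-invariant set of distinct triples of $Q$.
This contradicts the properness of the action on triples.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nofloyd}]
By Karlsson \cite{Ka}, $\pGf$ is a convergence boundary. Apply Theorem
\ref{mainthm} with $M=Y=\pGf$. The accumulation points of the diagonal
copy of $G$ in $(G\cup\pGf)\times(G\cup N)$ form a non-empty closed
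invariant subset of $\pGf\times N$. By minimality, it is the whole
product.
\end{proof}

\begin{proof}[Proof of Corollary \ref{many}]
We define $N_i$ for all countable ordinals $i$ by transfinite induction.
A product of compact $G$-spaces is minimal as soon as all its finite
subproducts are. So at stage $i$ the compactum
$Y=M\times\prod_{j<i}N_j$ is minimal, and Theorem \ref{mainthm} provides
$N_i$ disjoint from it. For the same reason, the full product is
minimal.
\end{proof}

\end{document}
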